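\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\newcommand{\M}{\mathcal{M}_{g}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RP}{\mathbb{RP}^{\infty}}

\title{Actions of the mapping class group on manifolds of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that an action of the mapping class group of a closed oriented surface of genus $g$ by homeomorphisms on a connected manifold of dimension at most $2g/9$ is trivial as soon as it is trivial on mod 2 homology.
We also prove that the least dimension of a sphere on which the group acts nontrivially lies between $\lfloor g/3\rfloor$ and $2g-1$, so it grows linearly with the genus.
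\end{abstract}

\section{Introduction}
Let $\M$ be the mapping class group of a closed connected oriented surface $\Sigma_{g}$ of genus $g$.
All actions in this paper are by homeomorphisms.
Manifolds are topological, Hausdorff, second countable and without boundary. They need not be compact or orientable.

Much of the structure of $\M$ can be read from its torsion elements.
McCarthy and Papadopoulos [MP] found an involution that normally generates $\M$ for $g\geq 3$.
Luo [Luo] and Brendle and Farb [BF] obtained finite generating sets of involutions from the lantern relation.
Monden [Mo] glued rotations of subsurfaces into generators of order 3 and 4.
He multiplied such an element by a conjugate of its inverse, so that only two twists survive, and put the product into the lantern relation.
Lanier [La] treated higher orders.
Lanier and Margalit [LM] proved that for $g\geq 3$ every nontrivial periodic element other than a hyperelliptic involution is a normal generator.

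A basic problem, in the spirit of the Zimmer program, is to determine how small a manifold with a nontrivial action of $\M$ can be.
The symplectic representation gives actions on $\mathbb{R}^{2g}$ and $S^{2g-1}$.
Franks and Handel [FH] and Korkmaz [Ko] proved that for $g\geq 3$ there is no nontrivial complex representation of dimension less than $2g$.
For actions on spheres, sharp bounds were obtained by Bridson and Vogtmann [BV] for $\mathrm{SAut}(F_{n})$ and $\mathrm{SL}_{n}(\mathbb{Z})$, and by Zimmermann [Zi] for $\mathrm{Sp}_{2g}(\mathbb{Z})$.
Their proofs use elementary abelian subgroups of rank proportional to $n$ or $g$, and $\M$ has no such subgroups.

The closest earlier work is that of Chen and Lanier [CL].
They combined finite subgroups with normal generation to show that, for each $n$, only finitely many of the groups $\M$ act nontrivially on $S^{n}$.
No single finite subgroup can exclude spheres of dimension proportional to $g$ (Section 5.2).
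To our knowledge, it has remained open whether the least dimension grows linearly.
We prove that it does, and we give a linear bound that applies to all manifolds.

\begin{maintheorem}
Let $g\geq 4$, and let $\M$ act on a connected manifold $M$ of dimension $n\geq 1$.
The action is trivial in each of the following cases.
\begin{enumerate}
\item[(1)] $n\leq 2g/9$, and $\M$ acts trivially on $H_{*}(M;\F)$.
\item[(2)] $n\leq 2g/9$, and $\dim H_{i}(M;\F)<2g$ for every $i$.
\item[(3)] $n\leq g/3$ and $M$ is $\F$-acyclic; or $n+1\leq g/3$ and $M$ is closed with the $\F$-homology of $S^{n}$.
\end{enumerate}
\end{maintheorem}

In particular, every homomorphism $\M\to\mathrm{Homeo}_{0}(M)$ is trivial when $\dim M\leq 2g/9$, whatever the topology of $M$.
The bounds on $n$ are optimal up to a constant factor. We do not determine the optimal constants.

The proof uses the cancellation between a periodic element and its conjugate twice.
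The first use is the one in [Luo], [BF] and [Mo]. It reduces the theorem to showing that one involution $c$ acts trivially.
The second use is the new step.
We write $c=ab$ with $a$ and $b$ commuting conjugate involutions, and cancel $a$ and $b$ against $a$ in the infinite loop space of Madsen and Weiss.
The result behaves, in a range of cohomological degrees, like an action of $(\mathbb{Z}/2)^{2}$ in which $a$ and $b$ act trivially while $c$ acts as before.
A computation with the Evens norm then shows that $c$ acts trivially too.

\section{Preliminaries}
Homology and cohomology have coefficients in $\F$ unless we say otherwise.
Cohomology is \v{C}ech cohomology, which agrees with singular cohomology on CW complexes.
Throughout, $g\geq 4$ and
\[
D=\lfloor 2g/3\rfloor .
\]

\subsection{The mapping class group}
We write $T_{\gamma}$ for the Dehn twist about $\gamma$.
The group $\M$ is perfect, it is generated by twists about nonseparating curves, and $fT_{\gamma}f^{-1}=T_{f(\gamma)}$ for $f\in\M$.
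These facts and the next lemma can be found in [FM].

\begin{lemma}[Lantern relation]\label{lantern}
A four-holed sphere in $\Sigma_{g}$ with boundary curves $d_{1},\dots,d_{4}$ contains curves $e_{1},e_{2},e_{3}$, each cutting it into two pairs of pants, such that
\[
T_{d_{4}}=(T_{e_{1}}T_{d_{1}}^{-1})(T_{e_{2}}T_{d_{2}}^{-1})(T_{e_{3}}T_{d_{3}}^{-1}).
\]
\end{lemma}

\begin{theorem}[Berrick--Gebhardt--Paris {[BGP]}]\label{index}
A proper subgroup of $\M$ has index either equal to $2^{g-1}(2^{g}-1)$ or at least $2^{g-1}(2^{g}+1)$.
\end{theorem}

The next statement combines the Madsen--Weiss theorem [MW] with Harer stability [Ha], in the range due to Boldsen [Bo] and Randal-Williams [RW]. See [Wa, Theorems 1.1 and 1.2] for this range.

\begin{theorem}\label{stable}
Let $X$ be the base component of $\Omega^{\infty}MTSO(2)$.
There is a map $\alpha\colon B\M\to X$ such that $\alpha_{*}\colon H_{k}(B\M;\mathbb{Z})\to H_{k}(X;\mathbb{Z})$ is bijective for $k\leq (2g-2)/3$ and surjective for $k\leq 2g/3$.
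\end{theorem}

Since $X$ is a connected infinite loop space, the set $[B,X]$ of free homotopy classes is an abelian group, naturally in the CW complex $B$. Its zero is the class of the constant maps.
Let $\Phi$ be a CW model of the homotopy fiber of $\alpha$.

\begin{lemma}\label{fiber}
The space $\Phi$ is connected, and $\widetilde{H}_{k}(\Phi)=0$ for $k<D$.
\end{lemma}
\begin{proof}
The group $\pi_{1}(X)$ is abelian and $H_{1}(X;\mathbb{Z})=H_{1}(\M;\mathbb{Z})=0$.
Hence $X$ is simply connected and $\Phi$ is connected.
By Theorem~\ref{stable}, $H_{k}(X,B\M)=0$ for $k\leq D$.
If $j$ is the least degree with $\widetilde{H}_{j}(\Phi)\neq 0$, the relative Serre spectral sequence gives $H_{j+1}(X,B\M)\cong\widetilde{H}_{j}(\Phi)$.
Thus $j\geq D$.
\end{proof}

\subsection{The norm}
Let $p\colon (Y',A')\to (Y,A)$ be a $k$-sheeted covering, where $Y$ is paracompact, $A$ is closed and $A'=p^{-1}(A)$.
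The Evens norm, or multiplicative transfer, is a function
\[
N_{p}\colon H^{q}(Y',A')\longrightarrow H^{kq}(Y,A).
\]
To define it, represent $z$ by a map $\varphi\colon (Y',A')\to (K,*)$, where $K=K(\F,q)$.
Evaluating $\varphi$ on the fibers of $p$ gives a map from $Y$ to the extended power $(E\mathfrak{S}_{k})_{+}\wedge_{\mathfrak{S}_{k}}K^{\wedge k}$.
Then $N_{p}(z)$ is the pullback of Steenrod's extended power of the fundamental class.

For classes $x$ of degree 1 and $z$ of degree $q$, put
\[
\St_{x}(z)=\sum_{i=0}^{q}x^{q-i}\,\Sq^{i}z .
\]
We use the following standard properties ([Ev], [FMc], [SE]).
\begin{enumerate}
\item[(N1)] The norm commutes with pullback of coverings.
\item[(N2)] $N_{p}(zz')=N_{p}(z)N_{p}(z')$, where $z$ may be an absolute class.
\item[(N3)] $N_{p\circ p'}=N_{p}\circ N_{p'}$.
\item[(N4)] If $p$ is the double covering with class $x\in H^{1}(Y)$, then $N_{p}(p^{*}z)=\St_{x}(z)$.
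\end{enumerate}

\subsection{Flat bundles}
Let $Z$ be a connected $n$-manifold with $n\geq 1$, or the open cone on a closed connected $(n-1)$-manifold with $n\geq 2$.
In both cases $H^{j}_{c}(Z)=0$ for $j>n$, and $H^{n}_{c}(Z)$ has a single nonzero element $\mu$.
Let $Z^{+}=Z\cup\{\infty\}$ be the one-point compactification.
Every nonempty open subset of $Z$ contains an open $n$-ball $U$, and $\mu$ is pulled back from $U^{+}=S^{n}$ by the collapse map $Z^{+}\to U^{+}$.

Suppose that $\M$ acts on $Z$, and that the action on $H^{*}_{c}(Z)$ is trivial.
For a manifold this is equivalent, by Poincar\'e duality, to triviality on $H_{*}(Z)$.
A CW complex $B$ with a map to $B\M$ has a principal $\M$-bundle $\widetilde{B}\to B$. We put
\[
Y(B)=\widetilde{B}\times_{\M}Z^{+},\qquad \HH^{*}(B)=H^{*}(Y(B),B\times\{\infty\}).
\]
This is a module over $H^{*}(B)$ with an action of the Steenrod squares.
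The Leray spectral sequence has constant coefficients and reads
\begin{equation}\label{leray}
H^{i}(B;H^{j}_{c}(Z))\Longrightarrow \HH^{i+j}(B).
\end{equation}
Its top row gives the fiber integration $\pi_{!}\colon \HH^{k+n}(B)\to H^{k}(B)$, which is natural and $H^{*}(B)$-linear.
A finite covering $B'\to B$ induces a covering $Y(B')\to Y(B)$, and hence a norm from $\HH^{*}(B')$ to $\HH^{*}(B)$.

The next lemma is a form of a familiar device from Smith theory: norms are supported on the fixed set.

\begin{lemma}\label{detect}
Let $c\in\M$ be an involution, and map $\RP=B\langle c\rangle$ to $B\M$ by the inclusion.
Let $p\colon S^{\infty}\to\RP$ be the double covering, and regard $\mu$ as an element of $\HH^{n}(S^{\infty})=H^{n}_{c}(Z)$.
If $N_{p}(\mu)\neq 0$, then $c$ acts trivially on $Z$.
\end{lemma}
\begin{proof}
We have $Y(S^{\infty})=S^{\infty}\times Z^{+}$, with deck transformation $(e,z)\mapsto(-e,cz)$.
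If $c$ moves a point, there is an open ball $U$ with $U\cap cU=\emptyset$.
Represent $\mu$ by a map $\varphi$ that factors through $U^{+}$.
For every $z$, one of $\varphi(z)$ and $\varphi(cz)$ is the base point.
The map to the extended square is therefore constant, and $N_{p}(\mu)=0$.
\end{proof}

\section{Actions on manifolds of dimension at most $2g/9$}
This section contains the proofs of (1) and (2).
Sections 3.1--3.3 do not involve an action, and they are used again for (3).

\subsection{Construction of three involutions}
Let $V=\{1,a,b,c\}$ be the group of half-turns of $\mathbb{R}^{3}$ about the coordinate axes.
We start from the following surfaces with orientation-preserving $V$-actions.

\begin{center}
\begin{tabular}{c|p{7.4cm}|c}
\hline
genus & surface & fixed points of $a,b,c$\\
\hline
0 & the unit sphere & $2,\ 2,\ 2$\\
1 & a torus of revolution about the axis of $c$, centered at the origin & $4,\ 4,\ 0$\\
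2 & the unit sphere, with discs around the two fixed points of $c$ replaced by one-holed tori; $c$ is hyperelliptic on each torus, and $a$, $b$ exchange them & $2,\ 2,\ 6$\\
3 & two spheres centered at the origin, joined by four radial tubes that $V$ permutes freely & $4,\ 4,\ 4$\\
\hline
\end{tabular}
\end{center}

Write $g=g_{0}+4k$ with $0\leq g_{0}\leq 3$ and $k\geq 1$.
On the surface of genus $g_{0}$, choose $4k$ disjoint discs that $V$ permutes freely, and replace them equivariantly by one-holed tori.
We call these tori the \textit{handles}.
The result is an action of $V$ on $\Sigma_{g}$.
It is faithful on homology, so we regard $V$ as a subgroup of $\M$.

The handles contain no fixed points, so $a$ and $b$ still have equally many fixed points.
By Nielsen's classification [Ni], this number determines an orientation-preserving involution of $\Sigma_{g}$ up to orientation-preserving conjugacy.
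Hence $a$ and $b$ are conjugate in $\M$.

\subsection{Generating a Dehn twist by conjugates of $c$}
The following lemma is a special case of [LM]. We include the lantern argument of [Luo], [BF] and [Mo].

\begin{lemma}\label{normal}
The normal closure of $c$ is $\M$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a nonseparating curve in a handle.
Then $c(\gamma)$ lies in another handle, so $\gamma$ and $c(\gamma)$ are disjoint and their union has connected complement.
The normal closure of $c$ contains
\[
c\,(T_{\gamma}c^{-1}T_{\gamma}^{-1})=T_{c(\gamma)}T_{\gamma}^{-1}.
\]
By change of coordinates, it contains $T_{e}T_{d}^{-1}$ for all disjoint curves $e$, $d$ whose union has connected complement.

Choose a four-holed sphere in $\Sigma_{g}$ with connected complement.
The three pairs $(e_{i},d_{i})$ of Lemma~\ref{lantern} are of this kind.
So the normal closure contains the nonseparating twist $T_{d_{4}}$, and therefore all of $\M$.
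\end{proof}

\subsection{Cancelling $a$ and $b$}
Let $\iota\colon V\to\M$ be the inclusion. Define a second homomorphism $\rho\colon V\to\M$ by
\[
\rho(a)=\rho(b)=a,\qquad \rho(c)=1.
\]
Choose a map $F\colon BV\to X$ in the class
\[
[\alpha\circ B\iota]-[\alpha\circ B\rho]\in [BV,X].
\]
The homomorphisms $\iota$ and $\rho$ are equal on $\langle a\rangle$ and conjugate on $\langle b\rangle$.
Conjugate homomorphisms induce freely homotopic maps of classifying spaces.
Thus $F$ is null-homotopic on $B\langle a\rangle$ and on $B\langle b\rangle$.
On $B\langle c\rangle$ it is homotopic to $\alpha\circ B\iota$, since $\rho(c)=1$.

Let $P$ be a CW model of the homotopy pullback of $F$ and $\alpha$. It comes with maps
\[
q\colon P\to BV,\qquad \kappa\colon P\to B\M,\qquad F\circ q\simeq\alpha\circ\kappa .
\]
For a subgroup $S\subset V$, let $P_{S}\to P$ be the covering induced from $BS\to BV$.
We abbreviate these spaces to $P_{1}$, $P_{a}$, $P_{b}$, and we map them to $B\M$ through $\kappa$.

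\begin{lemma}\label{space}
The space $P$ has the following properties.
\begin{enumerate}
\item[(i)] For every $S\subset V$, the map $H^{k}(BS)\to H^{k}(P_{S})$ is bijective for $k<D$ and injective for $k=D$.
\item[(ii)] The maps $P_{a}\to B\M$ and $P_{b}\to B\M$ factor up to homotopy through $\Phi$.
\item[(iii)] There is a map $\sigma\colon B\langle c\rangle\to P$ such that $q\circ\sigma$ and $\kappa\circ\sigma$ are homotopic to the maps induced by the inclusions of $\langle c\rangle$ in $V$ and in $\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homotopy fiber of $P_{S}\to BS$ is $\Phi$. So (i) follows from Lemma~\ref{fiber} and the Serre spectral sequence.
The restriction of $\alpha\circ\kappa\simeq F\circ q$ to $P_{a}$ factors through $F|_{B\langle a\rangle}$, so it is null-homotopic. The same holds for $P_{b}$, and this gives (ii).
Finally, a homotopy between $F$ and $\alpha\circ B\iota$ on $B\langle c\rangle$ defines a map to the homotopy pullback, which gives (iii).
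\end{proof}

Write $H^{*}(BV)=\F[x,y]$, where
\[
x(a)=0,\quad x(b)=1,\qquad y(a)=1,\quad y(b)=0 .
\]
We use the same letters for the pullbacks of these classes.
The double coverings $P_{a}\to P$ and $P_{1}\to P_{b}$ have class $x$.
The double coverings $P_{b}\to P$ and $P_{1}\to P_{a}$ have class $y$.
Both $\sigma^{*}x$ and $\sigma^{*}y$ equal the generator $t$ of $H^{1}(\RP)$.

\subsection{Proof that the action is trivial}
We take $Z=M$ in Section 2.3, and assume that $n\leq 2g/9$. Equivalently, $3n\leq D$.

\begin{lemma}\label{class}
Let $B$ be a connected CW complex with a map to $B\M$, and suppose that $\widetilde{H}_{k}(B)=0$ for $k<D$.
There is exactly one class $\mu_{B}\in\HH^{n}(B)$ with $\pi_{!}\mu_{B}=1$.
It satisfies $\Sq^{i}\mu_{B}=0$ for all $i>0$.
\end{lemma}
\begin{proof}
The columns $0<i<D$ of (\ref{leray}) vanish.
Hence the restriction $\HH^{k}(B)\to H^{k}_{c}(M)$ is injective for $k<D$ and surjective for $k+1<D$.
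Since $n+1<3n\leq D$, it is bijective for $k=n$.
Since $2n<D$, we also have $\HH^{k}(B)=0$ for $n<k\leq 2n$.
This gives $\Sq^{i}\mu_{B}=0$ for $0<i\leq n$. The higher squares vanish on every class of degree $n$.
\end{proof}

\begin{theorem}\label{general}
If $n\leq 2g/9$ and $\M$ acts trivially on $H_{*}(M)$, then $\M$ acts trivially on $M$.
\end{theorem}
\begin{proof}
Lemma~\ref{class} applies to $\Phi$ by Lemma~\ref{fiber}, and to $P_{1}$ by Lemma~\ref{space}(i).
Put $\mu_{1}=\mu_{P_{1}}$.
Using Lemma~\ref{space}(ii), pull $\mu_{\Phi}$ back to classes
\[
\mu_{a}\in\HH^{n}(P_{a}),\qquad \mu_{b}\in\HH^{n}(P_{b}).
\]
Both have fiber integral 1 and are killed by all $\Sq^{i}$ with $i>0$.
By uniqueness, both pull back to $\mu_{1}$ on $P_{1}$.

Write $N_{S}^{S'}$ for the norm of the covering $P_{S}\to P_{S'}$. By (N4),
\begin{equation}\label{first}
N_{1}^{a}(\mu_{1})=y^{n}\mu_{a},\qquad N_{1}^{b}(\mu_{1})=x^{n}\mu_{b},
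\end{equation}
and also $N_{a}^{V}(y)=y(x+y)$ and $N_{b}^{V}(x)=x(x+y)$.
We compute $N_{1}^{V}(\mu_{1})$ through $P_{a}$ and through $P_{b}$. By (N2) and (N3),
\begin{equation}\label{second}
y^{n}(x+y)^{n}\,N_{a}^{V}(\mu_{a})=x^{n}(x+y)^{n}\,N_{b}^{V}(\mu_{b}).
\end{equation}
Define classes in $H^{n}(P)$ by
\[
u=\pi_{!}N_{a}^{V}(\mu_{a}),\qquad v=\pi_{!}N_{b}^{V}(\mu_{b}).
\]
By Lemma~\ref{space}(i), they are homogeneous polynomials of degree $n$ in $x$ and $y$.
Applying $\pi_{!}$ to (\ref{second}) gives
\[
y^{n}(x+y)^{n}u=x^{n}(x+y)^{n}v\qquad\text{in }H^{3n}(P).
\]
As $3n\leq D$, Lemma~\ref{space}(i) shows that this is an identity in $\F[x,y]$.
Therefore $x^{n}$ divides $u$, and $u$ is either $0$ or $x^{n}$.

The pullback of $P_{a}\to P$ to $P_{b}$ is $P_{1}\to P_{b}$.
By (N1) and (\ref{first}), the restriction of $u$ to $P_{b}$ is
\[
\pi_{!}N_{1}^{b}(\mu_{1})=\pi_{!}(x^{n}\mu_{b})=x^{n}.
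\]
This is nonzero by Lemma~\ref{space}(i). Hence $u=x^{n}$.

Now pull back by $\sigma$.
Since $\sigma^{*}x=t$, the covering $P_{a}\to P$ becomes $p\colon S^{\infty}\to\RP$. The class $\mu_{a}$ becomes $\mu$.
By Lemma~\ref{space}(iii), the bundle over $\RP$ is the one defined by the action of $c$ on $M$.
By (N1),
\[
\pi_{!}N_{p}(\mu)=\sigma^{*}u=t^{n}\neq 0 .
\]
Lemma~\ref{detect} shows that $c$ acts trivially on $M$. By Lemma~\ref{normal}, so does $\M$.
\end{proof}

This is part (1) of the Main Theorem. Part (2) follows from it and the next lemma.

\begin{lemma}
Every linear action of $\M$ on an $\F$-vector space $W$ of dimension $m<2g$ is trivial.
\end{lemma}
\begin{proof}
Put $L=2^{g-1}(2^{g}-1)$.
Since $|W|\leq 2^{2g-1}$, every orbit has size $1$ or $L$ by Theorem~\ref{index}.
If $m\leq 2g-2$, then $|W|<L$ and we are done.

Let $m=2g-1$, and suppose that the action is nontrivial.
Since $|W|<2L$, there is exactly one orbit of size $L$.
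The fixed subspace $W_{0}$ then has $2^{2g-1}-L=2^{g-1}$ elements.
So $W/W_{0}$ has dimension $g$, and the action on it is trivial by the first case.
The image of $\M$ thus embeds in the abelian group $\mathrm{Hom}(W/W_{0},W_{0})$.
This is impossible, because $\M$ is perfect.
\end{proof}

\section{Actions on spheres and acyclic manifolds}
This section contains the proof of (3).
Here a Thom class is available, and an identity of degree $2n$ replaces the identity of degree $3n$ used above.

If $M$ is $\F$-acyclic, let $Z=M$.
If $M$ is a closed $\F$-homology sphere, let $Z$ be the open cone on $M$, with the induced action.
From now on $n$ denotes the dimension of $Z$.
In both cases $H^{*}_{c}(Z)$ is $\F$, concentrated in degree $n$, so $\M$ acts trivially on it.
The hypothesis of (3) becomes $n\leq g/3$, that is, $2n\leq D$.

\subsection{Construction of characteristic classes}
Let $B$ be a CW complex with a map to $B\M$.
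The spectral sequence (\ref{leray}) has one row.
So $\HH^{*}(B)$ is free over $H^{*}(B)$ on a natural class $\theta\in\HH^{n}(B)$ that restricts to $\mu$ on each fiber.
Define the Stiefel--Whitney classes by
\[
\Sq^{i}\theta=w_{i}\theta,\qquad w=1+w_{1}+\dots+w_{n}\in H^{*}(B).
\]
We need a special case of Wu's formula. We derive it from the symmetric form of the Adem relations (see [SE], [BM]).

\begin{lemma}\label{wu}
If $w_{j}=0$ for all $j>m$, then $\Sq(w_{m})=w\,w_{m}$, where $\Sq$ is the total square.
\end{lemma}
\begin{proof}
We may assume $m\leq n$.
Work over $B\times\RP\times\RP$, whose cohomology is $H^{*}(B)[r,s]$.
By (N3) and (N4), $\St_{r}\St_{s}\theta=\St_{s}\St_{r}\theta$.
Put $e(s)=\sum_{j\leq m}w_{j}s^{m-j}$, so that $\St_{s}\theta=s^{n-m}e(s)\theta$.
The operation $\St_{r}$ is multiplicative and $\St_{r}(s)=s(r+s)$. Hence
\[
\St_{r}\St_{s}\theta=\bigl(rs(r+s)\bigr)^{n-m}\,\St_{r}(e(s))\,e(r)\,\theta .
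\]
The element $rs(r+s)$ is not a zero divisor, so
\[
\St_{r}(e(s))\,e(r)=\St_{s}(e(r))\,e(s).
\]
Setting $s=0$ gives $\St_{r}(w_{m})\,e(r)=e(r)^{2}w_{m}$.
Since $e(r)$ is monic, $\St_{r}(w_{m})=e(r)w_{m}$.
Comparing coefficients, $\Sq^{i}w_{m}=w_{i}w_{m}$ for all $i$.
\end{proof}

\subsection{Proof that the action is trivial}
\begin{theorem}
If $2n\leq D$, then $\M$ acts trivially on $Z$, and hence on $M$.
\end{theorem}
\begin{proof}
Take $B=P$.
Since $n<D$, Lemma~\ref{space}(i) shows that each $w_{j}$ is a homogeneous polynomial in $x$ and $y$.
For $0<j\leq n$ we have $H^{j}(\Phi)=0$, so $w_{j}$ vanishes on $P_{a}$ and $P_{b}$ by Lemma~\ref{space}(ii).
By Lemma~\ref{space}(i) again, the polynomial $w_{j}$ is divisible by $x$ and by $y$.

Suppose that $w\neq 1$, and let $w_{m}$ be its highest nonzero term.
The identity $\Sq(w_{m})=w\,w_{m}$ of Lemma~\ref{wu} involves only degrees up to $2m\leq D$.
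It therefore holds in $\F[x,y]$.
Write
\[
w_{m}=y^{j}\bigl(x^{i}+y\,h(x,y)\bigr),\qquad i+j=m .
\]
Here $i\geq 1$, because $x$ divides $w_{m}$.
Divide the identity by $y^{j}$ and set $y=0$.
Since $\Sq(x)=x+x^{2}$, $\Sq(y)=y+y^{2}$ and $w(x,0)=1$, we obtain
\[
x^{i}(1+x)^{i}=x^{i}.
\]
This contradicts $i\geq 1$. Hence $w=1$ on $P$.

Pulling back by $\sigma$, we get $w=1$ for the bundle over $\RP=B\langle c\rangle$.
For this bundle, (N4) gives
\[
N_{p}(\mu)=N_{p}(p^{*}\theta)=\St_{t}(\theta)=t^{n}\theta\neq 0 .
\]
By Lemma~\ref{detect}, $c$ acts trivially on $Z$. By Lemma~\ref{normal}, so does $\M$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Remarks}
\subsection{Low dimension}
The hypotheses on homology in (1) and (2) cannot be removed.
The group $\M$ acts nontrivially on the unit tangent bundle of $\Sigma_{g}$ (see [So]).
This is a closed 3-manifold with mod 2 Betti numbers $1,\ 2g+1,\ 2g+1,\ 1$.
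So the bound $2g$ in (2) cannot be replaced by $2g+2$, even for $n=3$.

\subsection{Finite subgroups}
A finite subgroup of $\M$ has order $L\leq 84(g-1)$.
A group of order $L$ has a faithful complex representation that is a sum of at most $\log_{2}L$ distinct irreducible ones, since we can choose each new summand to reduce the order of the kernel by at least half.
The squares of their dimensions add up to at most $L$, so this representation has dimension at most $\sqrt{L\log_{2}L}$.
Thus every finite subgroup of $\M$ acts faithfully on a sphere of dimension $O(\sqrt{g\log g})$, and none of them alone accounts for the Main Theorem.

\subsection{Upper bound}
Let $s(g)$ be the least dimension of a sphere on which $\M$ acts nontrivially.
Part (3) and the symplectic representation give
\[
\lfloor g/3\rfloor\leq s(g)\leq 2g-1\qquad (g\geq 4).
\]
Our argument only uses cohomology in the stable range, which ends near degree $2g/3$, and it does not reach the upper bound.

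\begin{question}
Is $s(g)=2g-1$? More generally, is an action of $\M$ on a connected manifold of dimension less than $2g-1$ trivial whenever it is trivial on mod 2 homology?
\end{question}

\end{document}
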